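\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Equivalence of ensembles under many conservation laws]{Equivalence of the grand canonical and the canonical ensemble under extensively many conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

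\begin{abstract}
We study $N$ unbounded spins with a non-convex Hamiltonian, subject to $K$ arbitrary linear conservation laws. Let $\eps$ be the largest diagonal entry of the projection onto the conserved directions, so that $\eps\sim K/N$ for evenly spread laws. For $\eps$ below a fixed constant, we show that the canonical ensemble and a suitable grand canonical ensemble differ by $O(\eps|S|)$ on every set $S$ of sites, in total variation, for observables and for correlations. The right external field is the one that matches the mode of the conserved quantities. The customary field, which matches their mean, gives equivalence for all evenly spread laws only if $K=o(N^{2/3})$. Both rates are optimal. In one dimension no mixing hypothesis is needed, and the interaction may be strong, non-quadratic, many-body and of infinite range with a finite first moment. In higher dimensions we assume a uniform Poincar\'e inequality for the grand canonical ensemble. The case $K=1$ contains the theorems of Kwon, Lee \& Menz.
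\end{abstract}

\maketitle

\section{Introduction}

This article compares the grand canonical ensemble (gce) with the canonical ensemble (ce) in systems that conserve many quantities at once. The spins $x_i\in\R$ are indexed by a set $\Lambda\subset\Z^d$ of $N$ sites. The Hamiltonian $H:\R^\Lambda\to\R$ need not be convex. The assumptions on it are listed in Section~\ref{s_setting}.

The gce with external field $h\in\R^\Lambda$ is the probability measure
\[
\mu^h(dx)=\frac1Z\exp\big(h\cdot x-H(x)\big)\,dx .
\]
To define the ce, fix a subspace $Y\subset\R^\Lambda$ of dimension $K$, with orthogonal projection $\Pi$, and a point $y\in Y$. The ce $\nu$ is the measure $\mu^0$ conditioned on $\Pi x=y$. If $Y$ consists of the constant vectors, one fixes the mean spin. One may also fix many block averages, as in the two-scale approach to hydrodynamic limits~\cite{GOVW}, or the low Fourier modes, or the row and column sums of an array of spins.

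The case of one conservation law has a long history. We mention Dobrushin \& Tirozzi~\cite{DT}, Diaconis \& Freedman~\cite{DF} for independent variables, Cancrini \& Martinelli~\cite{CM} for discrete spins under a mixing condition, and Cancrini \& Olla~\cite{CO} for corrections to fluctuations. The work closest to ours is that of Kwon, Lee \& Menz~\cite{KLM}, which sharpens~\cite{KM}. For one-dimensional systems with quadratic finite-range interaction they prove
\begin{equation}\label{e_klm}
|\E_\nu f-\E_{\mu^\sigma}f|\le C\,\frac{|\supp f|}{N}\,\|\nabla f\|_\infty ,
\end{equation}
together with a similar bound for correlations. Here $\sigma$ is tuned so that both ensembles have the same mean spin, and $|\supp f|\lesssim N^{1-\eta}$ for some $\eta>0$.

These results rest on a local central limit theorem for the conserved quantity. That tool is lost when $K$ is large. For instance, $K$ independent block sums of skewed spins each have skewness of order $(K/N)^{1/2}$, so their joint law is close to a Gaussian only for $K\ll N^{1/2}$. The results for growing $K$ that we know of concern independent variables. See~\cite{CDS,LM} for matrices with given margins, and~\cite{BH,GV} for more general linear constraints. These articles treat laws, such as exponential or discrete ones, that our assumptions exclude. It is also known that equivalence on the level of specific entropy can fail under an extensive number of constraints~\cite{SMHG}.

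We extend~\eqref{e_klm} to an arbitrary subspace $Y$, whose dimension may be a small fixed fraction of $N$. The role of $1/N$ is taken by $\eps=\max_i\Pi_{ii}$. Theorem~\ref{t_obs} states that every Lipschitz function $f$, with support $S$ of any size, satisfies
\[
|\E_\nu f-\E_{\mu^\lambda}f|\le C\min\big\{\eps|S|,\sqrt{\eps|S|}\big\}\,\|\nabla f\|_\infty ,
\qquad \lambda=\E_\nu\nabla H .
\]
It also gives the rate $\eps|S|$ in total variation. The choice of the field matters. Under $\mu^\lambda$ the point $y$ is the \emph{mode} of $\Pi X$, whereas under the customary gce $\mu^\sigma$ it is the \emph{mean}. For $K=1$ the difference is harmless. For $\eps\sim K/N$, a local observable has error $O(K/N)$ with respect to $\mu^\lambda$ and $O(K^{3/2}/N)$ with respect to $\mu^\sigma$, and both orders are attained (Theorems~\ref{t_sigma} and~\ref{t_opt}).

In one dimension the results need no mixing hypothesis (Theorem~\ref{t_1d}). They cover algebraically decaying interactions of any order larger than $2$, non-quadratic and many-body interactions, and vector-valued spins. All of these were asked about in~\cite{KLM}.

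The proof uses no Fourier analysis and has three steps. First, we estimate covariances of the ce through the Helffer--Sj\"ostrand equation~\cite{HS}, treating the constraint as a Lagrange multiplier. Second, we show that the ce satisfies the Dobrushin--Lanford--Ruelle (DLR) equations of $\mu^\lambda$ up to an error $O(\eps)$. A contracting block dynamics then settles the case of smooth observables. Third, we reveal the spins in $S$ one at a time. The field $\lambda$ then becomes a martingale with small increments, which gives the sharp dependence on $|S|$.

Several ingredients adapt known ideas. The local use of Bochner's identity is due to Helffer and Ledoux~\cite{He,Le}; see also~\cite{Me} for covariance estimates. The passage from local to global bounds resembles Sj\"ostrand's proof of Wiener's lemma~\cite{Sj}. The block dynamics comes from Dobrushin \& Shlosman~\cite{DS}, and its use for comparing measures from Stein's method~\cite{BN,RR}. Section~\ref{s_coupling} follows an idea of Marton~\cite{Ma}, and Section~\ref{s_1d} one of Bricmont, Lebowitz \& Pfister~\cite{BLP}.

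The following questions are not answered here.
\begin{itemize}
\item Can one allow super-quadratic potentials or discrete spins? We use that the Hessian of $H$ is bounded.
\item Is there a similar theory for many nonlinear conservation laws, such as block energies?
\item What is the exact term of order $\eps$, that is, the Lebowitz--Percus--Verlet formula for extensively many laws?
\end{itemize}

Section~\ref{s_setting} contains the setting and the results. Section~\ref{s_aux} collects auxiliary lemmas and proves the decay of correlations. In Section~\ref{s_main} the equivalence of ensembles is deduced from two propositions, which are proved in Sections~\ref{s_smooth} and~\ref{s_coupling}. Section~\ref{s_1d} treats one-dimensional systems, and the appendix shows optimality.

\section*{Conventions and Notation}
\begin{itemize}
\item The constants $0<c,C<\infty$ may change from line to line. They are \emph{uniform}: they depend only on the data $d,J,L,\rho$ introduced below, and not on $\Lambda$, $Y$, $y$ or the fields.
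\item $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ are the $\ell^2$, $\ell^1$ and $\ell^\infty$ norms, and $*$ is convolution on $\Z^d$. For $A\subset\Lambda$, the vector $x_A$ is the restriction of $x$ to $A$. Vectors are extended by zero when needed.
\item An \emph{observable} is a $C^1$ function on $\R^\Lambda$ whose gradient grows at most polynomially. Its support $\supp f$ is the set of sites on which it depends. We write
\[
\|\nabla f\|_\infty=\sup|\nabla f|,\qquad [f]_1=\sum_i\|\partial_if\|_\infty,\qquad [f]_2=\sum_{i,j}\|\partial_i\partial_jf\|_\infty .
\]
\item $\pi|_S$ is the marginal of $\pi$ on $S$, and $W_2$ is the quadratic Wasserstein distance. Relative entropy and Fisher information are
\[
\Ent(\pi'\,|\,\pi)=\E_{\pi'}\ln\tfrac{d\pi'}{d\pi},\qquad I(\pi'\,|\,\pi)=\E_{\pi'}\big|\nabla\ln\tfrac{d\pi'}{d\pi}\big|^2 .
\]
\item $\pi$ satisfies PI($\rho$) if $\rho\var_\pi f\le\E_\pi|\nabla f|^2$ for all $f$. As is well known, this implies $\|f-\E_\pi f\|_{L^p(\pi)}\le C(p,\rho)\|\nabla f\|_\infty$ for all $p<\infty$.
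\end{itemize}

\section{Setting and main results}\label{s_setting}

We consider Hamiltonians
\[
H(x)=\sum_{i\in\Lambda}\psi_i(x_i)+W(x),\qquad \psi_i\in C^2(\R),\quad W\in C^3(\R^\Lambda).
\]
For $B\subset\Lambda$, let $\mu^h_B(\cdot\,|\,x)$ be the law of the spins in $B$ under $\mu^h$, given the spins $x_{\Lambda\setminus B}$. We make two assumptions.
\begin{itemize}
\item[(H)] There are an even function $J:\Z^d\to[0,\infty)$ and a number $L$ such that, for all $i,j$,
\[
\|\partial_i\partial_jH\|_\infty\le J(i-j),\qquad |J|_1\le L,\qquad \sum_{k,l}\|\partial_i\partial_k\partial_lW\|_\infty\le L .
\]
\item[(P)] There is $\rho>0$ such that all measures $\mu^h_B(\cdot\,|\,x)$ are well defined and satisfy PI($\rho$).
\end{itemize}
Both assumptions are preserved when we fix some spins or add a linear term to $H$. By (H), the operator norm of $\nabla^2H$ is at most $L$. Assumption (P) is a standard form of strong mixing for the gce. In one dimension it follows from the structure of $H$.

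\begin{theorem}[One-dimensional systems]\label{t_1d}
Let $d=1$ and assume \textup{(H)} with $\sum_k|k|J(k)<\infty$. Suppose that $H=H_c+H_b$ with $C^2$ functions satisfying
\[
\nabla^2H_c\ge\delta>0,\qquad \|\partial_i\partial_jH_c\|_\infty\le J(i-j),\qquad \|\partial_iH_b\|_\infty\le L .
\]
Then \textup{(P)} holds, and $\rho$ depends only on $J$, $L$ and $\delta$.
\end{theorem}

\begin{remark}
The model of~\cite{KLM} has this form, with $H_c$ quadratic and $H_b=\sum_i\psi_b(x_i)$. A spin with $n$ components at site $i$ can be regarded as $n$ real spins at $ni,\dots,ni+n-1$, so vector-valued spins are included. For real spins with quadratic interaction, (P) is due to Zegarlinski~\cite{Ze} for finite range, and to Menz \& Nittka~\cite{MN} for decay of order larger than $2$. Their results also allow super-quadratic potentials. At order $2$ the Ising chain has a phase transition~\cite{FS}.
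\end{remark}

\begin{definition}[The canonical ensemble and its leverage]
Let $Y\subset\R^\Lambda$ be a subspace of dimension $K$, let $\Pi$ be the orthogonal projection onto $Y$, and let $Q=\mathrm{Id}-\Pi$. For $y\in Y$ put $\Omega_y=\{x:\Pi x=y\}$ and
\[
\nu(dx)=e^{\bar H(y)-H(x)}\,\mathbf 1_{\Omega_y}(x)\,\mathcal H^{N-K}(dx),\qquad \bar H(y)=-\ln\int_{\Omega_y}e^{-H}\,d\mathcal H^{N-K},
\]
where $\mathcal H^{N-K}$ is the Hausdorff measure. The \emph{leverage} of $Y$ is $\eps=\max_i\Pi_{ii}$.
\end{definition}

Equivalently, $\eps$ is the best constant in the first of the elementary inequalities
\begin{equation}\label{e_lev}
|\theta|_\infty\le\sqrt\eps\,|\theta|\quad(\theta\in Y),\qquad |\Pi v|\le\sqrt\eps\,|v|_1,\qquad |\Pi v|_\infty\le\eps|v|_1\quad(v\in\R^\Lambda).
\end{equation}
One always has $\eps\ge K/N$. For the mean spin, $\eps=1/N$. For averages over disjoint blocks of $n$ sites, $\eps=1/n$. For the row and column sums of an $n\times n$ array, $\eps<2/n$.

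\begin{definition}[The two external fields]
We set $\lambda=\nabla\bar H(y)\in Y$. We let $\sigma$ be the unique element of $Y$ with $\Pi\,\E_{\mu^\sigma}X=y$.
\end{definition}

Existence and uniqueness of $\sigma$ follow from Lemma~\ref{l_legendre}. Integration by parts on $\Omega_y$ gives $\E_\nu Q\nabla H=0$, and hence
\[
\lambda=\E_\nu\Pi\nabla H=\E_\nu\nabla H .
\]
For small $\eps$ the function $\bar H$ is uniformly convex (Lemma~\ref{l_free}). So $y\mapsto\lambda$ is a bijection of $Y$, and $y$ is the mode of $\Pi X$ under $\mu^\lambda$.

\emph{In Theorems~\ref{t_obs}--\ref{t_decay} we assume} (H), (P) \emph{and $\eps\le\eps_0$, where $\eps_0>0$ is a uniform constant.}

\begin{theorem}[Equivalence on the level of observables]\label{t_obs}
For every observable $f$ with $S=\supp f$,
\begin{equation}\label{e_obs}
|\E_\nu f-\E_{\mu^\lambda}f|\le C\min\big\{\eps|S|,\sqrt{\eps|S|}\big\}\,\|\nabla f\|_\infty .
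\end{equation}
Moreover, for every $S\subset\Lambda$ with $\eps|S|\le\frac12$,
\begin{equation}\label{e_ent}
\Ent\big(\nu|_S\,\big|\,\mu^\lambda|_S\big)\le C(\eps|S|)^2 .
\end{equation}
In particular, $\|\nu|_S-\mu^\lambda|_S\|_{\mathrm{TV}}\le C\eps|S|$ for every $S\subset\Lambda$.
\end{theorem}

\begin{theorem}[Equivalence on the level of correlations]\label{t_cor}
For all observables $f,g$, with $S=\supp f\cup\supp g$,
\begin{equation}\label{e_cor}
|\cov_\nu(f,g)-\cov_{\mu^\lambda}(f,g)|\le C\,\eps|S|\,\|\nabla f\|_\infty\|\nabla g\|_\infty .
\end{equation}
\end{theorem}

\begin{theorem}[The customary gce]\label{t_sigma}
We have $|\lambda-\sigma|_\infty\le C\eps^{3/2}N^{1/2}$. The bounds \eqref{e_obs}, \eqref{e_ent} and \eqref{e_cor} hold with $\mu^\sigma$ in place of $\mu^\lambda$, provided that $\eps^{3/2}(N|S|)^{1/2}$ is added to the minimum in \eqref{e_obs} and to $\eps|S|$ on the right-hand sides of \eqref{e_ent} and \eqref{e_cor}.
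\end{theorem}

\begin{theorem}[Decay of correlations of the ce]\label{t_decay}
There is an even, summable function $\Gamma:\Z^d\to(0,\infty)$, depending only on $d,J,\rho$, such that for all observables $f,g$
\begin{equation}\label{e_decay}
|\cov_\nu(f,g)|\le\sum_{i,j}\big(\Gamma(i-j)+C\eps\big)\|\partial_if\|_{L^2(\nu)}\|\partial_jg\|_{L^2(\nu)} .
\end{equation}
If $J$ has finite range, then $\Gamma$ decays exponentially. If $J$ decays algebraically of some order $\alpha>d$, then so does $\Gamma$.
\end{theorem}

\begin{remark}
For the mean spin, the extra term in Theorem~\ref{t_sigma} is $\sqrt{|S|}/N$. We therefore recover \cite[Theorems~2.7, 2.8 and~2.10]{KLM}, with no restriction on the supports. Even in this case there are further gains. The bound~\eqref{e_cor} has no term depending on the distance of the supports. The volume correction in~\eqref{e_decay} involves the geometric mean of $|\supp f|$ and $|\supp g|$ instead of their sum.
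\end{remark}

\begin{theorem}[Optimality]\label{t_opt}
There are $c>0$ and systems of independent spins, satisfying \textup{(H)} and \textup{(P)} with fixed constants, that have the following properties.
\begin{itemize}
\item[(i)] For all integers $n,s\ge1$ there are a system with $\eps=1/n$ and a $1$-Lipschitz function $f$ of at most $s$ spins such that
\[
|\E_\nu f-\E_{\mu^h}f|\ge c\min\{\eps s,\sqrt{\eps s}\}\qquad\text{for every field }h.
\]
\item[(ii)] For all integers $n\ge1/c$, $K$ and $1\le s\le\min\{n,cK\}$ there are a system with $\dim Y=K$, $N=Kn+s$ and $\eps\le1/n\le2K/N$, and a $1$-Lipschitz function $f$ of $s$ spins, such that
\[
|\E_\nu f-\E_{\mu^\sigma}f|\ge c\sqrt{Ks}/n\ge c\,\eps^{3/2}(Ns)^{1/2}/2 .
\]
\end{itemize}
\end{theorem}

Thus, among conservation laws with $\eps\lesssim K/N$, the gce $\mu^\lambda$ describes all local observables whenever $K=o(N)$. The threshold for $\mu^\sigma$ is $K=o(N^{2/3})$.

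\begin{remark}
Neither hypothesis can simply be dropped. For the mean spin, summing~\eqref{e_cor} over pairs of spins gives $\var_{\mu^\lambda}(\sum_iX_i)\le CN$. So the conclusion fails whenever the susceptibility diverges.

To see that $\eps$ must be small, take $W=0$, $\psi_1(t)=t^2/2$ and $\psi_i=\psi$ for $i\ge2$. Here $\psi$ is an even double well such that $\psi(t)+t^2/2$ is not minimal at $0$. Let $\Omega_0$ be the line spanned by $(\sqrt{N-1},1,\dots,1)$. Then $\lambda=\sigma=0$ by symmetry, but $\E_\nu|X_1|$ is of order $\sqrt N$ by Laplace's method.
\end{remark}

\section{Auxiliary Lemmas}\label{s_aux}

\subsection{Measures in bounded dimension}
In this subsection the constants may also depend on the dimension $n$.

\begin{lemma}\label{l_lsi}
Let $U=U_c+U_b$ on $\R^n$, with $\nabla^2U_c\ge\delta>0$ and $|\nabla U_b|\le b$. Then $\pi\propto e^{-U}$ satisfies \textup{PI($1/C$)} and
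\[
\Ent(\pi'\,|\,\pi)+W_2^2(\pi',\pi)\le C\,I(\pi'\,|\,\pi)
\]
for all $\pi'$, where $C=C(n,\delta,b)$.
\end{lemma}

\begin{proof}
We use Miclo's trick (cf.~\cite{BGMZ}). Let $\tilde U_b$ be the convolution of $U_b$ with a Gaussian of covariance $r^2\,\mathrm{Id}$, where $r=2b/\delta$. Then $\|\nabla^2\tilde U_b\|\le\delta/2$ and $|U_b-\tilde U_b|\le br\sqrt n$. So $U$ is a bounded perturbation of a uniformly convex function. The Bakry--\'Emery and Holley--Stroock criteria give the logarithmic Sobolev inequality $\Ent\le CI$, which implies the Poincar\'e inequality~\cite{BGL}. By the Otto--Villani theorem~\cite{OV}, it also implies $W_2^2\le C\Ent$.
\end{proof}

\begin{lemma}\label{l_legendre}
Let $U\in C^2(\R^n)$ with $\|\nabla^2U\|\le L$. Suppose that all measures $\pi^h\propto e^{h\cdot v-U(v)}$ are well defined and have covariance at most $\rho^{-1}\mathrm{Id}$. Then their covariance is at least $L^{-1}\mathrm{Id}$. Moreover, $U=U_c+U_b$ with $\nabla^2U_c\ge\rho$ and $|\nabla U_b|\le L\sqrt{n/\rho}$.
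\end{lemma}

\begin{proof}
For a unit vector $\theta$, integration by parts under $\pi^h$ gives $\cov(\theta\cdot X,\partial_\theta U)=1$ and $\var(\partial_\theta U)=\E\,\partial_\theta^2U\le L$. This proves the lower bound.

Let $U_c$ be the Legendre transform of $h\mapsto\ln\int e^{h\cdot v-U(v)}dv$. Then $\nabla^2U_c\ge\rho$. Every point $v$ is the mean of $\pi^h$ for $h=\nabla U_c(v)$, and $h=\E_{\pi^h}\nabla U$. Hence
\[
|\nabla U(v)-\nabla U_c(v)|\le L\,\E_{\pi^h}|X-v|\le L\sqrt{n/\rho}.\qedhere
\]
\end{proof}

Applied to $H$, the lemma shows that $H$ grows quadratically. This justifies the integrations by parts and the differentiations under the integral below.

\begin{lemma}\label{l_stable}
Let $U_0$ satisfy the assumptions of Lemma~\ref{l_legendre}. Suppose that $\nabla U_0(0)=0$ and that $e^{-U_0}$ satisfies \textup{PI($\rho$)}. Let $U\in C^2(\R^n)$ satisfy $|\nabla U(v)-\nabla U_0(v)|\le\kappa|v|$. If $\kappa\le\kappa_0(n,L,\rho)$, then $e^{-U}$ satisfies \textup{PI($\rho/2$)}.
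\end{lemma}

\begin{proof}
By Lemma~\ref{l_legendre}, $v\cdot\nabla U_0\ge\frac\rho2|v|^2-C$. In particular $U$ grows quadratically for small $\kappa$. Let $\|\cdot\|$ be the norm of $L^2(dv)$, and put
\[
q(g)=\|\nabla g+\tfrac12g\nabla U\|,\qquad q_0(g)=\|\nabla g+\tfrac12g\nabla U_0\| .
\]
For rapidly decaying $g$,
\[
\|vg\|\,q_0(g)\ge\int g\,v\cdot\big(\nabla g+\tfrac12g\nabla U_0\big)=\frac12\int g^2(v\cdot\nabla U_0-n)\ge\frac\rho4\|vg\|^2-C\|g\|^2 .
\]
Thus $\|vg\|\le C(q_0(g)+\|g\|)$, and so $q(g)\ge(1-C\kappa)q_0(g)-C\kappa\|g\|$.

Let $f$ be bounded and Lipschitz with $\int fe^{-U}=0$. Choose $a\in\R$ such that $g=(f+a)e^{-U/2}$ is orthogonal to $e^{-U_0/2}$. Then PI($\rho$) gives $q_0(g)\ge\sqrt\rho\,\|g\|$. For small $\kappa$ we conclude that
\[
\int|\nabla f|^2e^{-U}=q(g)^2\ge\frac\rho2\|g\|^2\ge\frac\rho2\int f^2e^{-U}.\qedhere
\]
\end{proof}

\subsection{Averaging over blocks}
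The \emph{blocks of side $\ell$} are the sets $B_z=\Lambda\cap(z+\{0,\dots,\ell-1\}^d)$, indexed by $z\in\Z^d$. Each $i\in\Lambda$ lies in $\ell^d$ of them. Among these, a fraction of at most $\min\{1,|i-j|_1/\ell\}$ misses a given $j\in\Lambda$. For a summable function $F\ge0$ on $\Z^d$ we write
\[
F_\ell(k)=F(k)\min\{1,|k|_1/\ell\},
\]
and we note that $|F_\ell|_1\to0$ as $\ell\to\infty$.

We call $\omega:\Z^d\to(0,\infty)$ \emph{slow} if $\omega(z)\le e^{|z-z'|_\infty/\ell}\omega(z')$ for all $z,z'$. Let $\bar\omega_i$ be the average of $\omega$ over $i-\{0,\dots,\ell-1\}^d$. Then $\omega(i)/e\le\bar\omega_i\le e\,\omega(i)$. For numbers $t_i\in\R$ and $t_{ij}\ge0$,
\begin{equation}\label{e_avg}
\begin{aligned}
\ell^{-d}\sum_z\omega(z)\sum_{i\in B_z}t_i&=\sum_i\bar\omega_it_i,\\
\ell^{-d}\sum_z\omega(z)\sum_{i\in B_z,\,j\notin B_z}J(i-j)t_{ij}&\le e\sum_{i,j}\bar\omega_iJ_\ell(i-j)t_{ij}.
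\end{aligned}
\end{equation}
We will often use the slow weights $\omega^k(z)=e^{-|z-k|_\infty/\ell}$.

\begin{lemma}\label{l_max}
Let $c_1>0$ and choose $\ell$ with $4ec_1|J_\ell|_1\le1$. Suppose that $t\in[0,\infty)^\Lambda$ satisfies
\[
\sum_{i\in B}t_i\le\beta+c_1\sum_{i\in B,\,j\notin B}J(i-j)(t_i+t_j)
\]
for all blocks $B$ of side $\ell$. Then $|t|_\infty\le C\beta$.
\end{lemma}

\begin{proof}
Put $T(k)=\sum_i\bar\omega^k_it_i$. By~\eqref{e_avg}, $T\le C\beta+ec_1(|J_\ell|_1T+J_\ell*T)$. Since $T$ is bounded, we get $\sup T\le2C\beta$. Finally, $t_k\le eT(k)$.
\end{proof}

\subsection{Basic properties of the ce}
From here until the end of Section~\ref{s_coupling} we assume (H), (P) and $\eps\le\eps_0$. The uniform constant $\eps_0$ will be decreased finitely many times. In the rest of this section we fix $\ell$ such that
\begin{equation}\label{e_ell}
e|J_\ell|_1\le\rho/8 ,
\end{equation}
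and $\|\cdot\|$ is the norm of $L^2(\nu)$. Let $\nabla_Q=Q\nabla$ be the gradient along $\Omega_y$. For vector fields $u,w\in H^1(\nu;\R^\Lambda)$ define
\[
\D(u,w)=\E_\nu\Big[\sum_i\nabla_Qu_i\cdot\nabla_Qw_i+u\cdot\nabla^2H\,w\Big].
\]
Let $\mathcal G$ be the closure in $H^1(\nu;\R^\Lambda)$ of the fields $\theta+\nabla_Q\phi$, where $\theta\in\R^\Lambda$ and $\phi\in C_c^\infty(\Omega_y)$.

\begin{lemma}\label{l_coercive}
For $w\in\mathcal G$ and every block $B$ of side $\ell$,
\[
\D(w_B,w_B)\ge\frac\rho4\|w_B\|^2\qquad\text{and}\qquad \D(w,w)\ge\frac\rho8\|w\|^2 .
\]
\end{lemma}

\begin{proof}
It suffices to consider $w=\theta+\nabla_Q\phi$. Put $\kappa=(\eps\ell^d)^{1/2}$, which is as small as we wish. By~\eqref{e_lev}, $|\Pi v|\le\kappa|v|$ for $v\in\R^B$, so $Q$ is injective on $\R^B$.

We disintegrate $\nu$ along the leaves $\eta+Q\R^B$, where $\eta$ is chosen to minimize $H$ on its leaf. In the coordinate $v\in\R^B$, the conditional measure is proportional to $e^{-U}$ with $U(v)=H(\eta+Qv)$. We compare it with
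\[
U_0(v)=H(\eta+v)-v\cdot\nabla H(\eta),
\]
to which (P) applies. Since $\nabla U(0)=0$,
\[
\nabla U(v)=\big(Q[\nabla H(\eta+Qv)-\nabla H(\eta)]\big)_B,\qquad \nabla U_0(v)=\big(\nabla H(\eta+v)-\nabla H(\eta)\big)_B .
\]
Hence $|\nabla U-\nabla U_0|\le2L\kappa|v|$. By Lemma~\ref{l_stable}, $e^{-U}$ satisfies PI($\rho/2$).

Let $\Phi(v)=\theta\cdot v+\phi(\eta+Qv)$. Bochner's identity and PI($\rho/2$) give, on the leaf,
\[
\E\big[|\nabla^2\Phi|_{\mathrm{HS}}^2+\nabla\Phi\cdot\nabla^2U\,\nabla\Phi\big]=\E\big(\Delta\Phi-\nabla U\cdot\nabla\Phi\big)^2\ge\frac\rho2\,\E|\nabla\Phi|^2 .
\]
Here $\nabla\Phi=w_B$ and $|\nabla^2\Phi|^2_{\mathrm{HS}}\le\sum_{i\in B}|\nabla_Qw_i|^2$. Also,
\[
w_B\cdot\nabla^2U\,w_B=Qw_B\cdot\nabla^2H\,Qw_B\le w_B\cdot\nabla^2H\,w_B+2L\kappa|w_B|^2 .
\]
Integration over the leaves proves the first claim. The second follows from~\eqref{e_ell}, because $\ell^{-d}\sum_z\D(w_{B_z},w_{B_z})$ differs from $\D(w,w)$ by at most $|J_\ell|_1\|w\|^2$.
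\end{proof}

\begin{lemma}\label{l_hs}
The ce satisfies \textup{PI($\rho/8$)}. For every observable $f$ there is $u\in\mathcal G$ with $\Pi u=0$ such that, for all observables $g$ and all $w\in H^1(\nu;\R^\Lambda)$,
\begin{equation}\label{e_hs}
\cov_\nu(f,g)=\E_\nu[u\cdot\nabla g],\qquad \D(u,w)=\E_\nu[(\nabla f+\xi)\cdot w],
\end{equation}
where $\xi=\Pi(\nabla^2H\,u-\nabla f)$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the generator of the Dirichlet form $\|\nabla_Q\phi\|^2$. The operator $-\mathcal L$ is unitarily equivalent to a Schr\"odinger operator whose potential is continuous and bounded below. Hence $C_c^\infty(\Omega_y)$ is a core~\cite[Theorem~X.28]{RS}. On this core, Bochner's identity and Lemma~\ref{l_coercive} give
\[
\|\mathcal L\phi\|^2=\D(\nabla_Q\phi,\nabla_Q\phi)\ge\tfrac\rho8\|\nabla_Q\phi\|^2 .
\]
So the spectrum of $-\mathcal L$ misses $(0,\rho/8)$, which is PI($\rho/8$).

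Solve $-\mathcal L\phi=f-\E_\nu f$ and put $u=\nabla_Q\phi$. This gives the first identity in~\eqref{e_hs}. Let $\phi_n\in C_c^\infty$ converge to $\phi$ in the graph norm. By Bochner's identity and (H), $\nabla_Q\phi_n\to u$ in $H^1$. For $w\in C_c^\infty$ with $\Pi w=0$, integration by parts gives
\[
\D(\nabla_Q\phi_n,w)=\E_\nu\big[(-\mathcal L\phi_n)(w\cdot\nabla H-\operatorname{div}w)\big]\longrightarrow\E_\nu[\nabla f\cdot w].
\]
This is the second identity for tangential fields, and it extends to $H^1$ by density. If $Qw=0$, then $\Pi u=0$ implies $\D(u,w)=\E_\nu[\nabla^2H\,u\cdot w]$. This is the second identity for normal fields.
\end{proof}

\begin{lemma}\label{l_free}
We have $\rho/8\le\nabla^2\bar H\le L$ on $Y$. For $v\in\R^\Lambda$ and $\theta\in Y$,
\begin{equation}\label{e_gauss}
\E_\nu e^{v\cdot(X-\E_\nu X)}\le e^{4|v|^2/\rho},\qquad \E_\nu e^{\theta\cdot(\nabla H-\lambda)}\le e^{L|\theta|^2/2}.
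\end{equation}
\end{lemma}

\begin{proof}
Let $f=\theta\cdot\nabla H$. Then $\partial_\theta^2\bar H=\E_\nu\partial_\theta^2H-\var_\nu f\le L|\theta|^2$. The field $u$ of Lemma~\ref{l_hs} satisfies $\D(u,u)=\D(u,\theta)=\var_\nu f$. Since $u\perp\theta$, Lemma~\ref{l_coercive} gives
\[
\partial_\theta^2\bar H=\D(\theta-u,\theta-u)\ge\tfrac\rho8|\theta|^2 .
\]

The first bound in~\eqref{e_gauss} holds because every linear tilt of $\nu$ is again a ce, and so has covariance at most $(8/\rho)\,\mathrm{Id}$. For the second, Taylor's formula gives $\theta\cdot\nabla H(x)-H(x)\le L|\theta|^2/2-H(x-\theta)$. By convexity of $\bar H$,
\[
\ln\E_\nu e^{\theta\cdot\nabla H}\le L|\theta|^2/2+\bar H(y)-\bar H(y-\theta)\le L|\theta|^2/2+\theta\cdot\lambda .\qedhere
\]
\end{proof}

\subsection{Covariance estimates and proof of Theorem~\ref{t_decay}}
Put
\[
\gamma=\frac{4e}{\rho}J_\ell,\qquad \chi(k)=e^{-|k|_\infty/(2\ell)},\qquad \Gamma=\frac{4e}\rho\sum_{n\ge0}\gamma^{*n}*\chi .
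\]
By~\eqref{e_ell} we have $|\gamma|_1\le\frac12$, so $\Gamma$ is summable.

\begin{lemma}\label{l_key}
Let $f$, $u$ and $\xi$ be as in Lemma~\ref{l_hs}. Put $b_i=\|\partial_if\|$ and $\beta=|b|_1$. Then
\[
\|u_i\|\le(\Gamma*b)_i+C\eps\beta\qquad\text{and}\qquad\|\xi\|\le C\sqrt\eps\,\beta .
\]
In particular, for $\theta\in Y$,
\begin{equation}\label{e_force}
|\cov_\nu(f,\theta\cdot\nabla H)|\le C\sqrt\eps\,|\theta|\sum_i\|\partial_if\| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\beta>0$. Put $a_i=\|u_i\|$ and $\zeta=\sqrt\eps\,\|\xi\|$. Since $\xi$ takes values in $Y$, we have $\|\xi_i\|\le\zeta$. Testing~\eqref{e_hs} with $w=u_B$ and using Lemma~\ref{l_coercive}, we obtain
\[
\frac\rho4\sum_{i\in B}a_i^2\le\sum_{i\in B}\big(a_ib_i+\E_\nu[u_i\xi_i]\big)+\sum_{i\in B,\,j\notin B}J(i-j)a_ia_j .
\]
By~\eqref{e_avg}, every slow weight $\omega$ therefore satisfies
\begin{equation}\label{e_weighted}
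\frac\rho4\sum_i\bar\omega_ia_i^2\le\sum_i\bar\omega_i\big(a_ib_i+\E_\nu[u_i\xi_i]\big)+e\sum_i\bar\omega_ia_i(J_\ell*a)_i .
\end{equation}

\emph{Step 1: a bound in terms of $\zeta$.} Take $\omega=\omega^k$, and let $A(k)=(\sum_i\bar\omega_i^ka_i^2)^{1/2}$. Minkowski's inequality gives
\[
\Big(\sum_i\bar\omega^k_i(J_\ell*a)_i^2\Big)^{1/2}\le(J_\ell*A)(k).
\]
So~\eqref{e_weighted} and the Schwarz inequality yield $A\le\frac{4\sqrt e}\rho\chi*(b+\zeta)+\gamma*A$. The function $A$ is bounded and $a\le\sqrt e\,A$. By iteration,
\begin{equation}\label{e_step1}
a\le\hat a+|\Gamma|_1\zeta,\qquad\text{where }\hat a=\Gamma*b .
\end{equation}

\emph{Step 2: a bound on $\zeta$.} We may assume $\zeta>0$. Since $\chi$ is slow, so is $\hat a$, and hence so are
\[
\omega=\frac\zeta{\zeta+\hat a}\qquad\text{and}\qquad1-\omega=\frac{\hat a}{\zeta+\hat a}.
\]
Split $a=a'+a''$ with $a'=\bar\omega a$. By~\eqref{e_step1}, $a'\le C\zeta$ and $a''\le C\hat a$. In particular $|a''|_1\le C\beta$. We now use that $u\cdot\xi=0$:
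\[
\sum_i\bar\omega_i\E_\nu[u_i\xi_i]=-\sum_i(1-\bar\omega_i)\E_\nu[u_i\xi_i]\le\zeta|a''|_1 .
\]
Since $\bar\omega\le1$, inequality~\eqref{e_weighted} gives
\[
\frac\rho4|a'|^2\le|a'|_\infty\beta+\zeta|a''|_1+e|J_\ell|_1\big(|a'|^2+|a'|_\infty|a''|_1\big).
\]
By~\eqref{e_ell}, it follows that $|a'|^2\le C\zeta\beta$.

Finally, insert $u=\bar\omega u+(1-\bar\omega)u$ into the definition of $\xi$. By~\eqref{e_lev} and (H),
\[
\|\xi\|\le\sqrt\eps\,\beta+L|a'|+\sqrt\eps\,L|a''|_1\le C\sqrt\eps\,\beta+C\big(\sqrt\eps\,\beta\,\|\xi\|\big)^{1/2}.
\]
Thus $\|\xi\|\le C\sqrt\eps\,\beta$ and $\zeta\le C\eps\beta$. Together with~\eqref{e_step1}, this proves the first two claims. The last one follows from $\cov_\nu(f,\theta\cdot\nabla H)=\theta\cdot\E_\nu[\xi+\Pi\nabla f]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_decay}]
The bound~\eqref{e_decay} follows from~\eqref{e_hs} and Lemma~\ref{l_key}. For the decay of $\Gamma$, note that
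\[
\gamma^{*n}(k)\le n\,2^{1-n}\sup_{|p|\ge|k|/n}\gamma(p),\qquad n\ge1 .
\]
Summing over $n$ and convolving with $\chi$ gives both assertions.
\end{proof}

The choice $Y=\{0\}$ is allowed. So~\eqref{e_decay} holds with $\eps=0$ for all measures $\mu^h_B(\cdot\,|\,x)$. In particular,
\begin{equation}\label{e_field}
\Big|\frac d{dt}\E_{\mu^{h+tv}}g\Big|=\big|\cov_{\mu^{h+tv}}(g,v\cdot X)\big|\le|\Gamma|_1|v|_\infty\sum_i\|\partial_ig\|_{L^2(\mu^{h+tv})} .
\end{equation}

\section{Proof of Theorems~\ref{t_obs}, \ref{t_cor} and~\ref{t_sigma}}\label{s_main}

The proofs rest on two propositions. The first has the optimal rate in $\eps$, but it requires two derivatives and does not give the optimal dependence on the support.

\begin{proposition}\label{p_smooth}
Every $g\in C^2(\R^\Lambda)$ satisfies $|\E_\nu g-\E_{\mu^\lambda}g|\le C\eps([g]_1+[g]_2)$.
\end{proposition}

The second takes care of large supports.

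\begin{proposition}\label{p_coupling}
There is a coupling $(X,X')$ of $\nu$ and $\mu^\lambda$ with $\E|X_i-X_i'|^2\le C\eps$ for all $i\in\Lambda$.
\end{proposition}

They are proved in Section~\ref{s_smooth} and Section~\ref{s_coupling}.

\subsection{Revealing the spins one at a time}
Let $A\subset\Lambda$ with $\eps|A|\le\frac12$. For $\theta\in Y$ we have $|\theta_A|^2\le|\theta|^2/2$ by~\eqref{e_lev}. Hence the space
\[
Y_A=\{\theta_{\Lambda\setminus A}:\theta\in Y\}
\]
has leverage at most $2\eps$. For every value of $x_A$, the measure $\nu(\cdot\,|\,x_A)$ is a ce on $\Lambda\setminus A$, with Hamiltonian $H(x_A,\cdot)$ and subspace $Y_A$. All previous statements apply to it. Its field is
\[
\lambda^A=\E_\nu\big[(\nabla H)_{\Lambda\setminus A}\,\big|\,x_A\big]\in Y_A .
\]

\begin{lemma}\label{l_one}
For $i\in\Lambda$ and $h\in\R^\Lambda$,
\[
\E_\nu\big|\lambda^{\{i\}}-\lambda_{\Lambda\setminus\{i\}}\big|^2\le C\eps,\qquad \Ent\big(\nu|_{\{i\}}\,\big|\,\mu^h|_{\{i\}}\big)\le C\big(\eps^2+|\lambda-h|_\infty^2\big).
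\]
\end{lemma}

\begin{proof}
Write $\Lambda'=\Lambda\setminus\{i\}$ and $\nu^t=\nu(\cdot\,|\,x_i=t)$, and let $\lambda(t)\in Y_{\{i\}}$ be the field of $\nu^t$. With the $i$-th unit vector $\mathbf e_i$, put
\[
q=Q\mathbf e_i/Q_{ii}=\mathbf e_i-r,\qquad\text{so that } r\in\R^{\Lambda'}\text{ and }|r|\le2\sqrt\eps .
\]
Translation by $tq$ maps the support of $\nu^0$ onto that of $\nu^t$. So for a unit vector $\theta\in Y_{\{i\}}$,
\[
\theta\cdot\lambda'(t)=\E_{\nu^t}[\theta\cdot\nabla^2H\,q]-\cov_{\nu^t}(\theta\cdot\nabla H,\partial_iH)+\cov_{\nu^t}(\theta\cdot\nabla H,r\cdot\nabla H).
\]
The first term is at most $L|\theta|_\infty+L|r|$ in absolute value. The second is at most $C\sqrt\eps$, by~\eqref{e_force} for $\nu^t$ and by (H). The third is at most $C|r|$, by the Poincar\'e inequality. Thus $|\lambda'(t)|\le C\sqrt\eps$. Since $\E_\nu\lambda(X_i)=\lambda_{\Lambda'}$ and $\var_\nu X_i\le C$, the first claim follows.

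Let $p$ and $p_h$ be the densities of $X_i$ under $\nu$ and $\mu^h$. Let $g_t=\partial_iH(t,\cdot)$, regarded as a function on $\R^{\Lambda'}$. By (H), $[g_t]_1+[g_t]_2\le2L$. Since $q\cdot\lambda=0$, we have
\begin{align*}
-(\ln p)'(t)&=\E_{\nu^t}[q\cdot\nabla H]=\E_{\nu^t}g_t-\lambda_i-r\cdot(\lambda(t)-\lambda_{\Lambda'}),\\
-(\ln p_h)'(t)&=\E_{\mu^h}[g_t\,|\,x_i=t]-h_i .
\end{align*}
Apply Proposition~\ref{p_smooth} to $\nu^t$, and then change the field from $\lambda(t)$ to $h_{\Lambda'}$ by~\eqref{e_field}. This gives
\[
\big|\E_{\nu^t}g_t-\E_{\mu^h}[g_t\,|\,x_i=t]\big|\le C\eps+C|\lambda(t)-h_{\Lambda'}|_\infty .
\]
As $\lambda(t)-\lambda_{\Lambda'}\in Y_{\{i\}}$, we conclude that
\[
|(\ln p/p_h)'(t)|\le C\big(\eps+|\lambda-h|_\infty+\sqrt\eps\,|\lambda(t)-\lambda_{\Lambda'}|\big).
\]
By the first claim, $I(p\,|\,p_h)\le C(\eps^2+|\lambda-h|_\infty^2)$.

It remains to pass to the entropy. The function
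\[
-(\ln p_h)''(t)=\E_{\mu^h}[\partial_i^2H\,|\,x_i=t]-\var_{\mu^h}(\partial_iH\,|\,x_i=t)
\]
is uniformly bounded, and all tilts of $p_h$ have variance at most $1/\rho$. So Lemmas~\ref{l_legendre} and~\ref{l_lsi} apply with $n=1$.
\end{proof}

\begin{lemma}\label{l_ent}
If $\eps|S|\le\frac12$ and $h\in\R^\Lambda$, then
\[
\Ent\big(\nu|_S\,\big|\,\mu^h|_S\big)\le C\big(\eps^2|S|^2+|S|\,|\lambda-h|_\infty^2\big).
\]
\end{lemma}

\begin{proof}
Enumerate $S=\{i_1,\dots,i_s\}$ and put $A_k=\{i_1,\dots,i_k\}$. For fixed $k$, the restrictions of $\lambda^{A_0},\dots,\lambda^{A_k}$ to $\Lambda\setminus A_k$ form a martingale under $\nu$. By Lemma~\ref{l_one}, applied to the conditioned systems, each increment has mean square norm at most $C\eps$. Hence $\E_\nu|\lambda^{A_k}-\lambda_{\Lambda\setminus A_k}|^2\le C\eps k$. The difference lies in $Y_{A_k}$, so
\[
\E_\nu\big|\lambda^{A_k}-\lambda_{\Lambda\setminus A_k}\big|_\infty^2\le C\eps^2k .
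\]
The chain rule for relative entropy and Lemma~\ref{l_one} now give
\begin{align*}
\Ent\big(\nu|_S\,\big|\,\mu^h|_S\big)&\le C\sum_{k=0}^{s-1}\Big(\eps^2+\E_\nu\big|\lambda^{A_k}-h_{\Lambda\setminus A_k}\big|_\infty^2\Big)\\
&\le C\big(\eps^2s^2+s|\lambda-h|_\infty^2\big).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorems~\ref{t_obs} and~\ref{t_cor}}
Write $\mu=\mu^\lambda$. The bound~\eqref{e_ent} is Lemma~\ref{l_ent} with $h=\lambda$. The total variation bound follows from Pinsker's inequality, and is trivial for $\eps|S|>\frac12$.

Let $f$ and $g$ depend only on the spins in $S$, with $\|\nabla f\|_\infty,\|\nabla g\|_\infty\le1$ and $\E_\mu f=\E_\mu g=0$. Proposition~\ref{p_coupling} gives
\begin{equation}\label{e_sqrt}
|\E_\nu f|+|\E_\nu g|\le C\sqrt{\eps|S|}.
\end{equation}
If $\eps|S|>\frac12$, this is~\eqref{e_obs}. In that case~\eqref{e_cor} holds because both covariances are bounded, by the Poincar\'e inequalities.

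Now let $\eps|S|\le\frac12$. By~\eqref{e_sqrt} and the Poincar\'e inequalities, $f$ and $g$ have uniformly bounded fourth moments under $\mu$ and $\nu$. The squared Hellinger distance is at most the relative entropy. So every function $F$ of the spins in $S$ satisfies
\[
|\E_\nu F-\E_\mu F|\le C\eps|S|\big(\|F\|_{L^2(\nu)}+\|F\|_{L^2(\mu)}\big).
\]
The choice $F=f$ proves~\eqref{e_obs}. The choice $F=fg$, together with~\eqref{e_sqrt}, proves~\eqref{e_cor}.\qed

\subsection{Proof of Theorem~\ref{t_sigma}}
By Lemma~\ref{l_legendre}, every gce has covariance at least $L^{-1}\mathrm{Id}$. Moreover, $\lambda-\sigma\in Y$ and $\Pi\E_{\mu^\sigma}X=y=\Pi\E_\nu X$. Using Proposition~\ref{p_smooth} for the functions $x_i$, we obtain
\begin{align*}
L^{-1}|\lambda-\sigma|^2&\le(\lambda-\sigma)\cdot(\E_{\mu^\lambda}X-\E_{\mu^\sigma}X)\\
&=(\lambda-\sigma)\cdot(\E_{\mu^\lambda}X-\E_\nu X)\le C\eps\sqrt N\,|\lambda-\sigma| .
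\end{align*}
By~\eqref{e_lev}, $|\lambda-\sigma|_\infty\le C\eps^{3/2}\sqrt N$. The entropy bound is now Lemma~\ref{l_ent} with $h=\sigma$.

For the other two bounds, move the field linearly from $\sigma$ to $\lambda$, and normalize $\|\nabla f\|_\infty,\|\nabla g\|_\infty\le1$. The derivatives of $\E f$ and $\cov(f,g)$ have the form $\cov(F,(\lambda-\sigma)\cdot X)$, with $F=f$ and $F=(f-\E f)(g-\E g)$ respectively. In both cases
\[
\sum_i\|\partial_iF\|_{L^2}\le\sqrt{|S|}\,\|\nabla F\|_{L^2}\le C\sqrt{|S|}.
\]
So~\eqref{e_field} bounds both derivatives by $C\sqrt{|S|}\,|\lambda-\sigma|_\infty$.\qed

\section{Proof of Proposition~\ref{p_smooth}}\label{s_smooth}

Replacing $H$ by $H-\lambda\cdot x$ does not change $\nu$. So we may assume $\lambda=0$, and we write $\mu=\mu^0$. We may also assume that $\eps>0$ and $[g]_1+[g]_2<\infty$.

Let $\E_B$ and $\cov_B$ refer to $\mu_B(\cdot\,|\,x)$, and put $\Theta=\Gamma*J$. For $j\notin B$ we have, by the gce case of~\eqref{e_decay},
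\begin{equation}\label{e_der}
\partial_j\E_Bg=\E_B\partial_jg-\cov_B(g,\partial_jH),\qquad |\cov_B(g,\partial_jH)|\le\sum_{l\in B}\Theta(l-j)\|\partial_lg\|_\infty .
\end{equation}
In this section all blocks have side $m$, where $m$ is a uniform constant with $|\Theta_m|_1\le\frac14$.

The DLR equations say that $\E_BF=0$ implies $\E_\mu F=0$. The next lemma is their approximate version for the ce. This is the step that dictates the choice of the field $\lambda$.

\begin{lemma}\label{l_dlr}
Let $B$ be a block and $F$ an observable with $\E_BF=0$. Suppose that $|\partial_jF|\le\beta_jw$ for all $j$, where $\beta_j\ge0$ are numbers and $w\ge0$ is a $1$-Lipschitz function. Then
\[
|\E_\nu F|\le C\eps\,(1+\E_\nu w)\,|\beta|_1 .
\]
\end{lemma}

\begin{proof}
Normalize $(1+\E_\nu w)|\beta|_1=1$, and put $\bar F=\E_\nu F$. By the Poincar\'e inequality,
\begin{equation}\label{e_Fmom}
\sum_j\|\partial_jF\|_{L^4(\nu)}\le|\beta|_1\|w\|_{L^4(\nu)}\le C,\qquad\|F-\bar F\|_{L^2(\nu)}\le C .
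\end{equation}
The $B\times B$ submatrix of $Q$ satisfies $Q_{BB}\ge\frac12$. With $\bar x=\E_\nu X$, define on $\Omega_y$
\[
v(x)=Q_{BB}^{-1}(x-\bar x)_B\in\R^B,\qquad T(x)=x+\Pi v(x).
\]
The map $T$ is affine, and it is injective because $QT(x)=Qx$. For $v'\in\R^B$ we have $T(\bar x+Qv')=\bar x+v'$. So the affine space $T\Omega_y$ is invariant under translations by $\R^B$. By Fubini's theorem and $\E_BF=0$, the integral of $Fe^{-H}$ over $T\Omega_y$ vanishes. Since $T$ has constant Jacobian, this reads
\begin{equation}\label{e_exact}
\E_\nu\big[F(TX)\,e^{D}\big]=0,\qquad D=H(X)-H(TX).
\end{equation}

We expand this identity. Put $G=\Pi\nabla H(X)$, which is centered because $\lambda=0$, and
\[
R=|v|^2+|G_B|^2/\eps .
\]
By~\eqref{e_gauss} and $|\Pi\mathbf e_i|\le\sqrt\eps$, we have $\E_\nu e^{cR}\le C$. Since $|\Pi v|^2\le C\eps|v|^2$, Taylor's formula gives $|D+v\cdot G|\le C\eps R$, and hence $|D|\le C\sqrt\eps\,R$. For small $\eps_0$ it follows that
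\begin{equation}\label{e_expand}
\|e^D-1+v\cdot G\|_{L^2(\nu)}\le C\eps,\qquad\|e^D\|_{L^2(\nu)}\le C,\qquad\E_\nu e^D\ge\tfrac12 .
\end{equation}
Next, $|\Pi v|_\infty\le\eps|v|_1$ implies
\[
|F(TX)-F(X)|\le C\eps\,|\beta|_1|v|\,(w(X)+|v|).
\]
The right-hand side has $L^2(\nu)$ norm at most $C\eps$. Inserting this and~\eqref{e_expand} into~\eqref{e_exact}, we find
\[
0=\bar F\,\E_\nu e^D+\E_\nu\big[(F-\bar F)e^D\big]+O(\eps)=\bar F\,\E_\nu e^D-\sum_{i\in B}\E_\nu\big[(F-\bar F)v_iG_i\big]+O(\eps).
\]
As $G_i$ is centered, the $i$-th summand equals $\cov_\nu((F-\bar F)v_i,\Pi\mathbf e_i\cdot\nabla H)$. By~\eqref{e_Fmom}, the $L^2(\nu)$ norms of the partial derivatives of $(F-\bar F)v_i$ sum to at most $C$. So~\eqref{e_force} bounds the summand by $C\sqrt\eps\,|\Pi\mathbf e_i|\le C\eps$. This proves $|\bar F|\le C\eps$.
\end{proof}

\begin{lemma}\label{l_block}
For every block $B$,
\[
|\E_\nu[g-\E_Bg]|\le C\eps\sum_{l\in B}\Big(\|\partial_lg\|_\infty+\sum_j\|\partial_l\partial_jg\|_\infty\Big).
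\]
\end{lemma}

\begin{proof}
For $l\in B$ let $F_l=x_l-\E_BX_l$. By~\eqref{e_der}, $[F_l]_1\le C$. Lemma~\ref{l_dlr} with $w=1$ and the Poincar\'e inequality give $\E_\nu|F_l|\le C$. So for a small uniform $c$, the function
\[
w=1+c\sum_{l\in B}|F_l|
\]
is $1$-Lipschitz and satisfies $\E_\nu w\le C$.

Let $F=g-\E_Bg$. For $j\in B$ we have $\partial_jF=\partial_jg$. For $j\notin B$, formula~\eqref{e_der} gives
\[
|\partial_jF|\le\sum_{l\in B}\Big(\|\partial_l\partial_jg\|_\infty\big(|F_l|+\rho^{-1/2}\big)+\Theta(l-j)\|\partial_lg\|_\infty\Big).
\]
The claim follows from Lemma~\ref{l_dlr} with the above $w$.
\end{proof}

Let $M$ be the number of indices $z$ with $B_z\neq\emptyset$. Define the block dynamics $P=M^{-1}\sum_B\E_B$, where the sum runs over these indices, and put $\tau=m^d/M$.

\begin{lemma}\label{l_contract}
We have $[Pg]_1\le(1-\frac\tau2)[g]_1$ and $[Pg]_2\le(1-\frac\tau2)[g]_2+C\tau[g]_1$.
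\end{lemma}

\begin{proof}
The function $\E_Bg$ does not depend on the spins in $B$, and each site lies in a fraction $\tau$ of the blocks. So~\eqref{e_der} gives $[Pg]_1\le(1-\tau+\tau|\Theta_m|_1)[g]_1$.

For $j,k\notin B$ we differentiate once more:
\begin{align*}
\partial_j\partial_k\E_Bg={}&\E_B\partial_j\partial_kg-\cov_B(\partial_jg,\partial_kH)-\cov_B(\partial_kg,\partial_jH)-\cov_B(g,\partial_j\partial_kW)\\
&+\E_B\big[(g-\E_Bg)(\partial_jH-\E_B\partial_jH)(\partial_kH-\E_B\partial_kH)\big].
\end{align*}
The first term contributes at most $(1-\tau)[g]_2$ to $[Pg]_2$. By~\eqref{e_der}, the next two contribute at most $\tau|\Theta_m|_1[g]_2$ each. By (P) and H\"older's inequality, the last two terms are bounded by
\[
C\sum_{l\in B}\|\partial_lg\|_\infty\Big(\sum_{i\in B}\|\partial_i\partial_j\partial_kW\|_\infty+\sum_{i,i'\in B}J(i-j)J(i'-k)\Big).
\]
By (H), the sum of the bracket over $j$ and $k$ is at most $C$. So these terms contribute at most $C\tau[g]_1$.
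\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_smooth}]
Averaging Lemma~\ref{l_block} over the blocks gives
\[
|\E_\nu[g-Pg]|\le C\eps\tau([g]_1+[g]_2).
\]
By Lemma~\ref{l_contract},
\[
\tau\sum_{t\ge0}\big([P^tg]_1+[P^tg]_2\big)\le C([g]_1+[g]_2).
\]
Since $\E_\mu P^tg=\E_\mu g$ and $[P^tg]_1\to0$, we have $\E_\nu P^tg\to\E_\mu g$. Therefore
\[
|\E_\nu g-\E_\mu g|\le\sum_{t\ge0}\big|\E_\nu[P^tg-P^{t+1}g]\big|\le C\eps([g]_1+[g]_2).\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{p_coupling}}\label{s_coupling}

Again we assume $\lambda=0$ and write $\mu=\mu^0$. We first estimate the influence of the boundary values.

\begin{lemma}\label{l_boundary}
For all $B\subset\Lambda$ and $x,x'\in\R^\Lambda$,
\[
W_2^2\big(\mu_B(\cdot\,|\,x),\mu_B(\cdot\,|\,x')\big)\le L\rho^{-2}\sum_{i\in B,\,j\notin B}J(i-j)|x_j-x_j'|^2 .
\]
\end{lemma}

\begin{proof}
Let $\pi_t=\mu_B(\cdot\,|\,x+t(x'-x))$ and $V=\sum_{j\notin B}(x_j'-x_j)\partial_jH$. For a bounded Lipschitz function $\varphi$ on $\R^B$, the Hopf--Lax evolution
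\[
\varphi_t(v)=\inf_{v'}\Big\{\varphi(v')+\frac{|v-v'|^2}{2t}\Big\}
\]
is Lipschitz and solves $\partial_t\varphi_t=-\frac12|\nabla\varphi_t|^2$ almost everywhere. By (P),
\[
\frac d{dt}\E_{\pi_t}\varphi_t=-\frac12\E_{\pi_t}|\nabla\varphi_t|^2-\cov_{\pi_t}(\varphi_t,V)\le\frac1{2\rho^2}\sup|(\nabla V)_B|^2 .
\]
Kantorovich duality states that $\frac12W_2^2(\pi_0,\pi_1)=\sup_\varphi(\E_{\pi_1}\varphi_1-\E_{\pi_0}\varphi)$. The claim follows from (H) and the Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_coupling}]
We smooth the ce in the conserved directions. Let $X\sim\nu$, let $\mathcal N$ be an independent standard Gaussian vector in $\R^\Lambda$, and put $\tilde X=X+\Pi\mathcal N$. Then $\E|\tilde X_i-X_i|^2\le\eps$. The law $\pi$ of $\tilde X$ has a density proportional to $\exp(-H(y+Qx)-|\Pi x-y|^2/2)$. Hence
\[
\nabla\ln\frac{d\pi}{d\mu}(\tilde X)=\Pi\nabla H(X)-\Pi\mathcal N+\big(\nabla H(\tilde X)-\nabla H(X)\big).
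\]
By~\eqref{e_gauss} and (H), each coordinate of this vector has second moment at most $C\eps$.

Choose $\ell$ as in Lemma~\ref{l_max} with $c_1=2L\rho^{-2}$, and let $B$ be a block of side $\ell$. Lemmas~\ref{l_legendre} and~\ref{l_lsi} apply to $\mu_B(\cdot\,|\,x)$, and they give
\begin{equation}\label{e_cond}
\E\,W_2^2\big(\pi_B(\cdot\,|\,\tilde X),\mu_B(\cdot\,|\,\tilde X)\big)\le C\sum_{i\in B}\E_\pi\Big|\partial_i\ln\frac{d\pi}{d\mu}\Big|^2\le C\eps .
\end{equation}

Let $(\tilde X,X')$ be a $W_2$-optimal coupling of $\pi$ and $\mu$, and put $t_i=\E|\tilde X_i-X_i'|^2$. Keep the spins outside $B$, and resample the spins in $B$ from an optimal coupling of $\pi_B(\cdot\,|\,\tilde X)$ and $\mu_B(\cdot\,|\,X')$. Such couplings can be chosen measurably~\cite[Corollary~5.22]{Vi}. The result is again a coupling of $\pi$ and $\mu$, so its cost is not smaller. By~\eqref{e_cond} and Lemma~\ref{l_boundary},
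\[
\sum_{i\in B}t_i\le\E\,W_2^2\big(\pi_B(\cdot\,|\,\tilde X),\mu_B(\cdot\,|\,X')\big)\le C\eps+c_1\sum_{i\in B,\,j\notin B}J(i-j)t_j .
\]
Lemma~\ref{l_max} gives $t_i\le C\eps$ for all $i$. Since $X=y+Q\tilde X$ is a function of $\tilde X$, the pair $(X,X')$ is the desired coupling.
\end{proof}

\section{Proof of Theorem~\ref{t_1d}}\label{s_1d}

In this section the constants depend only on $J$, $L$ and $\delta$. The class of Hamiltonians in Theorem~\ref{t_1d} is closed under fixing spins, adding linear terms, and translating or reflecting the lattice. It therefore suffices to prove a Poincar\'e inequality for $\mu\propto e^{-H}$, and each lemma below applies to conditional measures as well. We write $t(m)=\sum_{p>m}pJ(p)$, which tends to $0$.

\begin{lemma}\label{l_moment}
Replacing the spins in a set $A$ by their means changes an observable $g$ by at most $C\sum_{i\in A}\|\partial_ig\|_\infty$ in $L^4(\mu)$. In particular, $\|g-\E_\mu g\|_{L^4(\mu)}\le C[g]_1$.
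\end{lemma}

\begin{proof}
Let $x^*$ minimize $H_c$, and put $z=X-x^*$ and $t_i=\E_\mu z_i^2$. We have $\nabla H_c(X)=\bar Az$, where $\bar A$ is an average of Hessians of $H_c$. Integration by parts gives, for every block $B$,
\[
|B|=\sum_{i\in B}\E_\mu[z_i\partial_iH]\ge\delta\sum_{i\in B}t_i-L\sum_{i\in B}\sqrt{t_i}-\frac12\sum_{i\in B,\,j\notin B}J(i-j)(t_i+t_j).
\]
Lemma~\ref{l_max} with $c_1=1/\delta$ yields $\var_\mu X_i\le C$. This holds for all linear tilts of $\mu$, so $X_i-\E_\mu X_i$ is uniformly sub-Gaussian. The claim follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{l_mix}
There is a sequence $\alpha(r)\to0$, depending only on $J,L,\delta$, with the following property. If $f$ depends only on the sites $i\le a$ and $g$ only on the sites $i>a+r$, then
\[
|\cov_\mu(f,g)|\le\alpha(r)\,[f]_1\,(\var_\mu g)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $a=0$ and $[f]_1=1$. For $k\ge0$ put $F_k=\E_\mu[f\,|\,X_i,\,i>k]$. We must show that $\var_\mu F_r\to0$ uniformly.

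Fix a large integer $m$. The sequence $F_k$ is a reverse martingale and $\var_\mu f\le C$. So there is $k\in\{0,m,\dots,m^2-m\}$ with $\|F_k-F_{k+m}\|_{L^2}^2\le C/m$. Put $p=k+m$ and $F=F_p$. For $j>k$, the derivative $-\partial_jF_k$ is the conditional covariance of $f$ and $\partial_jH$. By Lemma~\ref{l_moment},
\[
\|\partial_jF_k\|_\infty\le C\sum_{i\le k}J(j-i),\qquad\text{and so}\qquad\sum_{j>p}\|\partial_jF_k\|_\infty\le Ct(m).
\]
Let $G$ be obtained from $F_k$ by replacing the spins at sites $j>p$ by their means. Then $G$ depends only on sites $\le p$, the function $F$ depends only on sites $>p$, and
\[
\|F-G\|_{L^2}\le\eta:=C\big(m^{-1/2}+t(m)\big).
\]

Let $X,X'$ be independent samples of $\mu$. Exchange their spins at the sites $>p$, and call the results $\hat X,\hat X'$. The exchange is a volume-preserving involution. So the relative entropy of the law of $(\hat X,\hat X')$ with respect to $\mu\otimes\mu$ equals
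\[
\E\big[H(\hat X)+H(\hat X')-H(X)-H(X')\big]\le\sum_{i\le p<j}J(j-i)\,\E\big[|X_i-X_i'||X_j-X_j'|\big]\le C .
\]
The set $\mathcal B=\{|F-G|>\sqrt\eta\}$ satisfies $\mu(\mathcal B)\le\eta$. By the entropy inequality,
\[
\mathbb P(\hat X\in\mathcal B)\le\frac{C+\ln2}{\ln(1/\eta)} .
\]
We have $G(\hat X)=G(X)$ and $F(\hat X)=F(X')$. Hence $|F(X)-F(X')|\le2\sqrt\eta$ unless $X$ or $\hat X$ lies in $\mathcal B$. Since $\|F-\E_\mu F\|_{L^4}\le C$, we get for $r\ge m^2$
\[
\var_\mu F_r\le\var_\mu F\le2\eta+C\big(\eta+1/\ln(1/\eta)\big)^{1/2}.
\]
The right-hand side tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_1d}]
Let $g$ satisfy $\max_i\|\partial_ig\|_\infty\le1$. Consider the block $B=\Lambda\cap\{1,\dots,\ell\}$ and a site $j=-q\le0$. Put $T(q)=\sum_{p>q}J(p)$, and let $r<\ell/2$.

We work under $\mu_B(\cdot\,|\,x)$. In $\partial_jH$, replace the spins of $B$ at sites $>r$ by their means. In $g$, do the same at the sites $\le2r$ of $B$. By Lemma~\ref{l_moment}, the errors in $L^2$ are at most $CT(q+r)$ and $Cr$. The standard deviations of $\partial_jH$ and $g$, before or after the replacement, are at most $CT(q)$ and $C\ell$. With Lemma~\ref{l_mix} we obtain
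\[
|\cov_B(g,\partial_jH)|\le C\big(\ell\,T(q+r)+r\,T(q)+\ell\,\alpha(r)T(q)\big).
\]
The same holds after translation and reflection. Summing over all blocks of side $\ell$ that miss a fixed site $j$ gives
\[
\sum_{B\not\ni j}|\cov_B(g,\partial_jH)|\le C\big(\ell\,t(r)+r+\ell\,\alpha(r)\big)\le\frac\ell2 ,
\]
if we choose first $r$ and then $\ell$ large enough.

Let $P=M^{-1}\sum_B\E_B$ be the block dynamics of side $\ell$, and put $\tau=\ell/M$. By the identity in~\eqref{e_der}, $P$ contracts the seminorm $\max_j\|\partial_jg\|_\infty$ by the factor $1-\tau/2$. Thus every centered $g$ with bounded gradient satisfies $\|P^ng\|_{L^2(\mu)}\le C_g(1-\tau/2)^n$. The operator $P$ is self-adjoint and nonnegative on $L^2(\mu)$, so the spectral measure of $g$ is supported in $[0,1-\tau/2]$. Therefore
\[
\frac\tau2\var_\mu g\le\E_\mu[g\,(g-Pg)]=\frac1M\sum_B\E_\mu\var_Bg\le C\tau\,\E_\mu|\nabla g|^2 .
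\]
The last step uses Lemma~\ref{l_lsi} on each block.
\end{proof}

\section{Appendix: Proof of Theorem~\ref{t_opt}}

The systems below satisfy (P) by Theorem~\ref{t_1d}. In both parts, $I_1,\dots,I_K$ are disjoint sets of $n$ sites and $y=0$.

\emph{Part (i).} Let $K\ge s/n$ and $\Lambda=\bigcup_kI_k$. Take $H=|x|^2/2$, and let $Y$ be spanned by the vectors $\mathbf 1_{I_k}$.

If $s\le n$, choose $S\subset I_1$ with $|S|=s$, and let $f=s^{-1/2}|\sum_{i\in S}x_i|$. Then
\[
\E_\nu f=\sqrt{2/\pi}\,\sqrt{1-s/n},\qquad \E_{\mu^h}f\ge\sqrt{2/\pi}\quad\text{for every }h .
\]
If $s>n$, let $p=\lfloor s/n\rfloor$ and $f=(pn)^{-1/2}\sum_{k\le p}|\sum_{i\in I_k}x_i|$. Then $\E_\nu f=0$ and $\E_{\mu^h}f\ge\sqrt{2p/\pi}$. In both cases $f$ is $1$-Lipschitz, and it is a uniform limit of smooth $1$-Lipschitz functions of the same spins.

\emph{Part (ii).} Choose a small, smooth, odd, compactly supported function $\eta$ with
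\[
\int t\,\eta(t)e^{-t^2/2}dt=0\neq\int t^3\eta(t)e^{-t^2/2}dt .
\]
Let the spins in $\bigcup_kI_k$ be independent, with density proportional to $(1+\eta(t))e^{-t^2/2}$. They are centered, with variance $1$ and third moment $\kappa_3\ne0$. Add a set $S$ of $s$ independent standard Gaussian spins, and let $Y$ be spanned by
\[
\theta_k=\mathbf 1_{I_k}+K^{-1/2}\mathbf 1_S,\qquad k=1,\dots,K .
\]
A vector $\theta=\sum_ka_k\theta_k$ satisfies $|\theta|^2\ge n|a|^2$ and $|\theta|_\infty\le|a|$. So $\eps\le1/n$. All spins are centered under $\mu^0$, so $\sigma=0$.

Let $e^{-V}$ be the density of $\sum_{i\in I_1}X_i$ under $\mu^0$. Lemma~\ref{l_free}, applied to the system on $I_1$ with one conservation law, gives $0\le V''\le L/n$ for large $n$. The characteristic function $\varphi$ of one spin is a Schwartz function. It satisfies $|\varphi|<1$ away from $0$, and $\ln\varphi(\xi)=-\xi^2/2-i\kappa_3\xi^3/6+O(\xi^4)$. By Fourier inversion and Laplace's method,
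\[
V'(0)=-\frac{\int\xi\operatorname{Im}\varphi(\xi)^n\,d\xi}{\int\varphi(\xi)^n\,d\xi}=\frac{\kappa_3+o(1)}{2n}\qquad(n\to\infty).
\]

Let $f=s^{-1/2}\sum_{i\in S}x_i$, so that $\E_{\mu^\sigma}f=0$. Under $\nu$, the density of $f$ is proportional to $e^{-U}$, where
\[
U(t)=t^2/2+K\,V\big(-t\sqrt{s/K}\big).
\]
Since $U''\ge1$, we have $\E_\nu|f|\le|\E_\nu f|+1$. The identity $\E_\nu U'(f)=0$ gives
\[
\big|\E_\nu f-\sqrt{sK}\,V'(0)\big|\le\frac{Ls}n\big(|\E_\nu f|+1\big).
\]
For $n$ large, $s\le n$ and $s\le cK$ with $c$ small, this yields $|\E_\nu f|\ge c\sqrt{sK}/n$.\qed

\end{document}
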